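\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\title{Functional limit theorems and confidence bands for Horvitz--Thompson estimators under strongly Rayleigh sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardot, Degras and Josserand proved a functional central limit theorem for the Horvitz--Thompson estimator of a mean curve computed from noisy discretized trajectories. They assumed pointwise asymptotic normality, a nonvanishing sampling fraction, Gaussian errors and a H\"older exponent above $1/2$. We remove all four assumptions for strongly Rayleigh designs, which include stratified, rejective and Sampford sampling. The only regularity required is tightness under Bernoulli sampling, and the errors need only two moments. The regularity condition and the bandwidth conditions are sharp. Under mild additional moment and growth conditions, we approximate suprema of the estimation error by Gaussian suprema with no regularity of the curves. This gives a necessary and sufficient condition for the functional limit theorem under each design, and confidence bands of exact asymptotic level even when no limit process exists. The proofs rest on a convex comparison with Poisson sampling and on a high-dimensional central limit theorem. For general designs, we show that the exponent $1/2$ cannot be lowered.
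\end{abstract}

\section{Introduction}

When a population of curves is too large to be recorded in full, its mean can be estimated from a probability sample. Cardot and Josserand \cite{CJ} studied the Horvitz--Thompson estimator in this setting. Cardot, Degras and Josserand \cite{CDJ} allowed for measurement errors, added a smoothing step, and proved a central limit theorem (CLT) in the space of continuous functions, from which they derived confidence bands. Their theorem takes the CLT for real variables as a hypothesis. It also requires inclusion probabilities bounded away from zero, Gaussian errors, and trajectories that are H\"older continuous of order $\beta>1/2$. The last condition excludes Brownian paths.

Later work has relaxed some of these restrictions. Cardot, Goga and Lardin \cite{CGL} treat high entropy designs and error-free curves, still with $\beta>1/2$ and a positive sampling fraction. For independent curves, Berger, Hermann and Holzmann \cite{BHH} allow any $\beta>0$ and find the optimal rates in supremum norm. For Horvitz--Thompson empirical processes, Bertail, Chautru and Cl\'emen\c{c}on \cite{BCC} consider designs close to Poisson or rejective sampling, and Boistard, Lopuha\"a and Ruiz-Gazen \cite{BLR} consider distribution functions. Han and Wellner \cite{HW} proposed a theory for arbitrary Donsker classes. Popov \cite{Po} recently gave a counterexample to it and repaired it for sub-Gaussian designs, in particular negatively associated ones. His result covers more designs than ours, but it assumes an i.i.d.\ superpopulation, inclusion probabilities bounded away from zero, and finite-dimensional convergence. Chen \cite{Ch} showed that inclusion probabilities of the first two orders do not determine asymptotic normality.

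Our first contribution is a functional CLT for all strongly Rayleigh designs \cite{BBL,BJ}, at any sampling fraction. Normal limits for finitely many statistics under such laws are known \cite{BJ,GLP,MS}, so the difficulty lies in tightness. We prove that every such design is dominated, in the convex order and up to an absolute constant, by symmetrized Poisson sampling. Tightness under Bernoulli sampling is therefore sufficient for the whole class, and it is also necessary. We further determine the exact conditions on the bandwidth when the errors have $q\ge2$ moments.

Our second contribution concerns confidence bands. These are usually justified through a limit process, which does not exist when the curves are too irregular or the noise is not smoothed out. For independent data, the high-dimensional CLT of Chernozhukov, Chetverikov and Kato \cite{CCK13} avoids this difficulty. We prove such a theorem for strongly Rayleigh designs. It yields an exact criterion for the functional CLT under a given design, and bands that remain valid for unsmoothed data when the sampling fraction is small.

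Section 2 defines the estimators and Section 3 states the asymptotic results. Section 4 shows that the conditions are sharp, and Section 5 discusses what remains open. All proofs are in the Appendix.

\section{Notations and estimators}

Each unit $k$ of $U=\{1,\dots,N\}$ carries a deterministic curve $X_k\in C([0,T])$, and we wish to estimate $\mu_N=N^{-1}\sum_kX_k$. A sample $s\subset U$ is drawn from a design $p_N$. We write $I_k=1_{\{k\in s\}}$, $\pi_k=\E I_k$, $\pi_{kl}=\E I_kI_l$ and $\Delta_{kl}=\pi_{kl}-\pi_k\pi_l$. The expected sample size is $n=\sum_k\pi_k$. For $k\in s$ we observe
\[
Y_{jk}=X_k(t_j)+\eps_{jk},\qquad 0=t_1<\dots<t_d=T .
\]
The symbol $\|\cdot\|$ denotes the supremum norm of a function, vector or array, and $|\cdot|_2$ is the Euclidean norm.

The design is \emph{strongly Rayleigh} if its generating polynomial
\[
g(z)=\sum_sp_N(s)\prod_{k\in s}z_k
\]
is stable, that is, nonzero whenever all the $z_k$ have positive imaginary part. Examples are simple random sampling without replacement (SRSWOR), Poisson, rejective and Sampford sampling, pivotal sampling in a predetermined order, and determinantal sampling with a Hermitian kernel \cite{BBL,BJ}. Using such designs independently in any number of strata preserves the property. \emph{Bernoulli sampling} is Poisson sampling with $\pi_k=n/N$.

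\subsection{Linear smoothers and the Horvitz--Thompson estimator}

Given weights $W(t)=(W_1(t),\dots,W_d(t))'$, set
\[
\widehat X_k(t)=\sum_jW_j(t)Y_{jk}=\tilde X_k(t)+\tilde\eps_k(t),
\qquad
\widehat\mu_N=\frac1N\sum_{k\in s}\frac{\widehat X_k}{\pi_k},
\]
where $\tilde X_k$ is the smoothed curve and $\tilde\eps_k$ the smoothed error. With $w_k=n/(N\pi_k)$, the normalized estimation error is
\begin{equation}\label{dec}
Z_N:=\sqrt n(\widehat\mu_N-\mu_N)=S_N+E_N+b_N,
\end{equation}
where
\[
S_N=\frac1{\sqrt n}\sum_{k\in U}(I_k-\pi_k)w_k\tilde X_k,\qquad
E_N=\frac1{\sqrt n}\sum_{k\in s}w_k\tilde\eps_k,\qquad
b_N=\sqrt n(\E\widehat\mu_N-\mu_N).
\]

\subsection{Covariance estimation}

Let $\gamma_N$ be the covariance function of $Z_N$. For designs of fixed size we estimate it by the Sen--Yates--Grundy formula
\[
\widehat\gamma_N(t,t')=\frac1{2n}\sum_{k\ne l\in s}r_{kl}\,
\{w_k\widehat X_k(t)-w_l\widehat X_l(t)\}\{w_k\widehat X_k(t')-w_l\widehat X_l(t')\},
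\qquad r_{kl}=-\frac{\Delta_{kl}}{\pi_{kl}} .
\]
Under a strongly Rayleigh design $r_{kl}\ge0$, so $\widehat\gamma_N$ is a covariance function. We put $\sigma_N(t)^2=\gamma_N(t,t)$ and $\widehat\sigma_N(t)^2=\widehat\gamma_N(t,t)$.

\section{Asymptotic theory}

The population, the design, the grid and the bandwidth $h$ may all change with $N\to\infty$. The positive constants $c,C$ do not depend on $N$ and may change from line to line.

\begin{enumerate}
\item[(A1)] (\emph{Sampling design}) The design is strongly Rayleigh, $n\to\infty$, and $\pi_k\ge cn/N$ for all $k$.
\item[(A2)] (\emph{Trajectories}) $\lim_{B\to\infty}\limsup_NN^{-1}\sum_k\|X_k\|^21_{\{\|X_k\|>B\}}=0$.
\item[(A3)] (\emph{Grid and smoother}) We have $c\le d(t_{j+1}-t_j)\le C$ and $c/d\le h\le1/2$. The weights sum to one, $W_j(t)=0$ for $|t-t_j|>Ch$, and
\[
|W_j(t)|\le \frac C{dh},\qquad |W_j(t)-W_j(t')|\le \frac{C|t-t'|}{dh^2}.
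\]
\item[(A4)] (\emph{Measurement errors}) The vectors $\eps_k=(\eps_{1k},\dots,\eps_{dk})'$ are centered, independent, and independent of $s$. For some $q\ge2$, $\E|v'\eps_k|^q\le C|v|_2^q$ for all $v\in\R^d$.
\end{enumerate}

Assumption (A1) allows $n/N\to0$ at any rate. Assumption (A3) lists the standard properties of local polynomial weights \cite{De,BHH}, and it also holds for linear interpolation with $h=1/d$. The Gaussian errors of \cite{CDJ} satisfy (A4) for every $q$. The effect of heavy tails is measured by
\[
\rho_N=n^{1/q-1/2}\,h^{-1/q}\,(dh)^{-1/2}.
\]

\subsection{Limit distribution of the Horvitz--Thompson estimator}

Let $\eta_k$ be uniform signs and $J_k$ Bernoulli variables with mean $n/N$, all independent. The process
\[
S_N^*=n^{-1/2}\sum_{k\in U}\eta_kJ_k\tilde X_k
\]
depends on the design only through $n$.

\begin{theorem}\label{t1}
Assume \textup{(A1)--(A4)} and
\begin{equation}\label{bw}
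\|b_N\|\to0,\qquad \frac{\log(1/h)}{dh}\to0,\qquad \rho_N\to0 .
\end{equation}
If $(S_N^*)$ is tight in $C([0,T])$ and $\gamma_N\to\gamma$ pointwise, then
\[
\sqrt n(\widehat\mu_N-\mu_N)\leadsto G\quad\text{in }C([0,T]),
\]
where $G$ is a centered Gaussian process with covariance $\gamma$. Conversely, if $n\le N/2$ and $Z_N$ converges weakly under Bernoulli sampling, then $(S_N^*)$ is tight.
\end{theorem}

For $0<\beta\le1$, consider the pathwise and mean square H\"older conditions
\begin{align}
&|X_k(t)-X_k(t')|\le L_k|t-t'|^\beta\quad\text{with}\quad N^{-1}\textstyle\sum_kL_k^2\le C,\label{H1}\\
&N^{-1}\textstyle\sum_k|X_k(t)-X_k(t')|^2\le C|t-t'|^{2\beta}.\label{H2}
\end{align}

\begin{corollary}\label{c1}
Assume \textup{(A2)--(A4)}, $\gamma_N\to\gamma$, $\sqrt nh^\beta\to0$, and the last two conditions in \eqref{bw}. Then $Z_N\leadsto G$ in each of the following cases.
\begin{enumerate}
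\item[(i)] \textup{(A1)} holds, and \eqref{H1} holds with any $\beta>0$.
\item[(ii)] \textup{(A1)} holds, and \eqref{H2} holds with $\beta>1/2$.
\item[(iii)] \eqref{H2} holds with $\beta>1/2$, the design satisfies $\pi_k\ge cn/N$ and $\Var(\sum_ka_kI_k)\le C\sum_k\pi_ka_k^2$ for all real $a_k$, and the finite-dimensional distributions of $Z_N$ converge to those of $G$.
\end{enumerate}
\end{corollary}

Case (iii) contains Theorem 1 of \cite{CDJ}, up to the change of normalization from $\sqrt N$ to $\sqrt n$. Here we read their CLT assumption as applying to linear combinations over time points, which is how their proof uses it. Their design conditions imply the variance bound, and their conditions $d=o(n)$ and $dh\to\infty$ give $\rho_N^4=(d/n)(dh)^{-3}\to0$ for $q=4$. With only two moments, the last two conditions in \eqref{bw} reduce to $dh^2\to\infty$. Theorem \ref{t1} also separates the smoothness of the individual curves from that of $\mu_N$, which alone determines $b_N$.

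Tightness in Theorem \ref{t1} comes from the following inequality.

\begin{proposition}\label{p1}
Consider a strongly Rayleigh design. Let $J_k^\pi$ be independent Bernoulli variables with means $\pi_k$, independent of the signs $\eta_k$. For all elements $x_k$ of a real vector space and every real convex function $\varphi$ on it,
\[
\E\varphi\Big(\sum_k(I_k-\pi_k)x_k\Big)\le\E\varphi\Big(32\sum_k\eta_kJ_k^\pi x_k\Big).
\]
\end{proposition}

This is an analogue, for unequal probabilities, of Hoeffding's comparison of sampling with and without replacement \cite{Ho}. Popov \cite{Po} obtains a comparison of norms from the Bednorz--Lata{\l}a theorem, with a constant depending on $\min_k\pi_k$. Our proof is elementary. It reveals the sample in random order, as in \cite{PP,KS}, and removes repeated units by the thinning rule used in online selection problems \cite{Al}.

Theorem \ref{t1} gives the exact condition for the class of designs as a whole. A particular design may behave better, for instance through fine stratification. To treat each design separately we use one more assumption.

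\begin{enumerate}
\item[(A5)] (\emph{Moments and growth}) The sample size is fixed, (A4) holds with $q>2$, and $N^{-1}\sum_k\|X_k\|^q\le C$. Moreover $\log d=n^{o(1)}$ and $\rho_N=O(n^{-\tau})$ for some $\tau>0$.
\end{enumerate}

This imposes no equicontinuity on the curves and allows $h\asymp1/d$. Let $G_N$ be a centered Gaussian process with covariance $\gamma_N$.

\begin{theorem}\label{t2}
Assume \textup{(A1)} and \textup{(A3)--(A5)}. Fix $m\ge1$, and let $\mathcal L_N$ be any nonempty set of functionals $L(f)=\sum_{i=1}^m\alpha_if(u_i)$ with $|\alpha_i|\le C$ and $u_i\in[0,T]$. For some $\kappa>0$, the L\'evy distance between the laws of
\[
\sup_{L\in\mathcal L_N}L(Z_N-b_N)\qquad\text{and}\qquad\sup_{L\in\mathcal L_N}L(G_N)
\]
is $O(n^{-\kappa})$. Consequently, $Z_N-b_N$ converges weakly in $C([0,T])$ if and only if $G_N$ does, and the limits agree.
\end{theorem}

The main step is a high-dimensional CLT. For independent random vectors $y_k\in\R^p$, independent of $s$, write
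\[
S(y)=n^{-1/2}\sum_{k\in U}(I_ky_k-\pi_k\E y_k),
\]
and let $G(y)$ be a centered Gaussian vector with the same covariance.

\begin{proposition}\label{p2}
Let the design be strongly Rayleigh with fixed size $n\ge3$, let $\|y_k\|\le B$, and put $\ell=\log(np)$. For $x\in\R$ and $0<\delta\le B$,
\[
\PP\big(\max_iS_i(y)\le x\big)\le\PP\big(\max_iG_i(y)\le x+\delta\big)+\frac{CB^3\ell^{7/2}}{\delta^3\sqrt n},
\]
where $C$ is absolute. The same bound holds with $S$ and $G$ exchanged.
\end{proposition}

The proof applies Lindeberg's method to a martingale, as in \cite{BO}. The new point is that its conditional covariances are Lipschitz functions of the revealed units, and hence concentrate.

\subsection{Uniform consistency of the covariance estimator}

We call a sequence $\xi_N$ \emph{negligible} if $\PP(|\xi_N|>n^{-\kappa})=O(n^{-\kappa})$ for some $\kappa>0$.

\begin{enumerate}
\item[(A6)] (\emph{Pairs}) $\pi_{kl}\ge c\,\pi_k\pi_l$ for all $k\ne l$.
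\end{enumerate}

This holds, for example, for stratified SRSWOR with at least two sampled units per stratum. No condition on fourth order inclusion probabilities is needed.

\begin{theorem}\label{t3}
Assume \textup{(A1)} and \textup{(A3)--(A6)}. Then $\|\widehat\gamma_N-\E\widehat\gamma_N\|$ is negligible, and $\E\widehat\gamma_N=\gamma_N-\lambda_N$, where
\[
\lambda_N(t,t')=\frac n{N^2}\sum_{k\in U}\Cov\{\tilde\eps_k(t),\tilde\eps_k(t')\},\qquad\|\lambda_N\|\le\frac{Cn}{Ndh}.
\]
\end{theorem}

The bias $\lambda_N$ arises because the finite population correction is also applied to the noise. It vanishes if $dh\to\infty$ or $n/N\to0$.

\subsection{Confidence bands}

We use the simulation method of \cite{De,CDJ}. Given the data, let $\widehat G_N$ be a centered Gaussian process with covariance $\widehat\gamma_N$. For $\alpha\in(0,1)$, let $\widehat c$ be the conditional $(1-\alpha)$-quantile of $\|\widehat G_N/\widehat\sigma_N\|$. Put $a_N=\E\|G_N/\sigma_N\|$.

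\begin{theorem}\label{t4}
Assume \textup{(A1)}, \textup{(A3)--(A6)}, $\inf_t\sigma_N(t)\ge c$, and
\begin{equation}\label{bc}
a_N\bigg(\|b_N\|+\sqrt{\frac nN\,\frac{\log(1/h)}{dh}}\bigg)\to0 .
\end{equation}
Then
\[
\PP\Big(|\widehat\mu_N(t)-\mu_N(t)|\le\widehat c\,\widehat\sigma_N(t)/\sqrt n\ \text{ for all }t\in[0,T]\Big)\to1-\alpha .
\]
Moreover, $a_N\le C\sqrt{\log(1/h)}$ always. In cases \textup{(i)} and \textup{(ii)} of Corollary \ref{c1}, $a_N$ is bounded and \eqref{bc} holds.
\end{theorem}

No limit covariance is assumed. For example, take linear interpolation, with $d$ polynomial in $n$ and with enough moments for (A5). The bands are then valid as soon as $n(\log n)^2/N\to0$ and $\|b_N\|\sqrt{\log n}\to0$, although $Z_N$ is in general not tight.

\section{Sharpness of the conditions}

The tightness condition of Theorem \ref{t1} is necessary by its converse part. The condition $\|b_N\|\to0$ is necessary because $Z_N-b_N\leadsto G$ under the other hypotheses. The next result deals with the two remaining conditions in \eqref{bw} and with the restriction on the design.

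\begin{proposition}\label{p3}
\textup{(i)} Consider SRSWOR with $n\to\infty$. Assume \textup{(A2)}, \textup{(A3)}, $h\to0$, $\|b_N\|\to0$, and that $(S_N^*)$ is tight. Fix $q\ge2$. If either $\log(1/h)/(dh)$ or $\rho_N$ does not tend to zero, there are errors satisfying \textup{(A4)} for which $(Z_N)$ is not tight.

\textup{(ii)} Let $\beta\le1/2$. Along a sequence $N\to\infty$, there are bounded error-free curves satisfying \eqref{H1} with $L_k=2$, and designs satisfying all the design assumptions of \cite{CDJ}, with the following property. For every smoother satisfying \textup{(A3)} and $\sqrt nh^\beta\to0$, the covariance and the finite-dimensional distributions of $Z_N$ converge to those of a continuous Gaussian process with positive variance, but $(Z_N)$ is not tight.
\end{proposition}

Thus $1/2$ is the exact threshold in Corollary \ref{c1}(iii), whereas there is no threshold in Corollary \ref{c1}(i). Like the example of Chen \cite{Ch}, the construction uses a difference set to reproduce the first two inclusion probabilities of SRSWOR.

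\section{Concluding remarks}

For strongly Rayleigh designs, the functional CLT reduces to a question about independent variables. Theorem \ref{t1} reduces it to Bernoulli sampling for the whole class, and Theorem \ref{t2} reduces it to a Gaussian process for each design. We have also carried out two extensions suggested in \cite{CDJ}, namely to non-Gaussian errors and to the Sen--Yates--Grundy estimator.

Several limitations remain. We do not claim that the constant in Proposition \ref{p1} or the rate in Proposition \ref{p2} is optimal. Theorems \ref{t2}--\ref{t4} require $\rho_N$ to decay polynomially, while Theorem \ref{t1} only requires $\rho_N\to0$. Assumption (A6) excludes designs such as one unit per stratum, for which Theorems \ref{t1} and \ref{t2} hold but the variance cannot be estimated without bias. Finally, the bandwidth is deterministic, and systematic and general balanced designs are not strongly Rayleigh.

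\section*{Appendix}

We use the following known facts on strongly Rayleigh designs.
\begin{enumerate}
\item[(F1)] The derivative of a stable polynomial in a nonnegative direction is stable or zero. The strongly Rayleigh property is preserved by conditioning on $R\subset s$, and it implies $\Delta_{kl}\le0$ for $k\ne l$ \cite{BBL}.
\item[(F2)] Every such design on $N$ units is the restriction to these units of a strongly Rayleigh design of fixed size $N$ on $2N$ units \cite[Theorem 4.2]{BBL}.
\item[(F3)] If the size is fixed, $\log g$ is concave on $(0,\infty)^N$ \cite{Ga}.
\item[(F4)] If the size is fixed and equal to $n$, and $|f(s)-f(s')|\le|s\triangle s'|$, then $\PP(|f-\E f|\ge x)\le2e^{-x^2/(8n)}$ \cite[Theorem 3.1]{PP}. A Lipschitz function defined on only some samples can first be extended with the same Lipschitz constant and the same supremum norm.
\end{enumerate}

\paragraph{Moment bounds.}
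Suppose that the size is fixed. Then $\sum_{l\ne k}|\Delta_{kl}|=\pi_k(1-\pi_k)$ and $\Var(\sum_ka_kI_k)=\frac12\sum_{k\ne l}|\Delta_{kl}|(a_k-a_l)^2$. Hence, for independent real variables $y_k$ independent of $s$,
\begin{equation}\label{var}
\Var\Big(\sum_{k\in s}y_k\Big)\le2\sum_k\pi_k\E y_k^2=:2v .
\end{equation}
By (F2), this also holds for random sizes. For a fixed size, (F3) gives $\log g(z)\le\sum_k\pi_k(z_k-1)$, so
\begin{equation}\label{mgf}
\E\exp\Big(\sum_{k\in s}y_k\Big)\le\exp\Big(\sum_k\pi_k(\E e^{y_k}-1)\Big).
\end{equation}
If $|y_k|\le A$, the usual derivation of Bernstein's inequality from \eqref{mgf} yields
\begin{equation}\label{bern}
\PP\Big(\Big|\sum_{k\in s}y_k-\sum_k\pi_k\E y_k\Big|>\sqrt{2vx}+Ax\Big)\le2e^{-x}.
\end{equation}

\paragraph{Revealing the sample.}
Let the size be fixed. Call $R$ \emph{admissible} if $\PP(R\subset s)>0$, and use the subscript $R$ for conditioning on $R\subset s$. Put $\pi_R(k)=\PP_R(k\in s\setminus R)$. When $\pi_R(k)>0$, put
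\[
Q_R(k,l)=\pi_R(l)-\pi_{R\cup\{k\}}(l).
\]
By (F1), $Q_R(k,l)\ge0$, and therefore $\pi_R(l)\le\pi_l$. Since $\sum_l\pi_R(l)=n-|R|$ and $\pi_R(k)Q_R(k,l)$ is symmetric in $k,l$,
\begin{equation}\label{Q}
\sum_lQ_R(k,l)=1,\qquad\sum_k\pi_R(k)Q_R(k,l)=\pi_R(l).
\end{equation}
List $s$ in uniformly random order as $K=(K_1,\dots,K_n)$, and let $R_j=\{K_1,\dots,K_j\}$. Given $K_1,\dots,K_{j-1}$, the sample has law $\PP_{R_{j-1}}$, and $K_j$ has law
\[
\nu_j=\pi_{R_{j-1}}/(n-j+1).
\]
The generating polynomial of $R_j$ is proportional to $(\sum_k\partial_k)^{n-j}g$, so $R_j$ is strongly Rayleigh.

The next lemma uses the bounded-argument method of \cite{AASV}. We write $a\cdot I=\sum_ka_kI_k$.

\begin{lemma}\label{l1}
Let the design be strongly Rayleigh with fixed size, and let $\pi_l>0$. If $\|a\|\le1$, then $\E e^{ua\cdot I}\ne0$ for complex $|u|<\pi/2$. The function
\[
\psi_l(u)=\log\{\E(I_le^{ua\cdot I})/\E e^{ua\cdot I}\}
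\]
is analytic on this disc, and $|\psi_l(u)-\log\pi_l|\le C$ for $|u|\le1$. Furthermore, for all real vectors $a,b$,
\begin{equation}\label{third}
|\Cov(a\cdot I,b\cdot I\mid l\in s)-\Cov(a\cdot I,b\cdot I)|\le12\|a\|\|b\|.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, $g$ and $\partial_lg$ do not vanish when all the $z_k$ have positive real part. This is the case for $z_k=e^{ua_k}$. As $g$ is affine in $z_l$, we have $g=(z_l-\zeta)\partial_lg$ with $\operatorname{Re}\zeta\le0$. The ratio in the definition of $\psi_l$ equals $z_l/(z_l-\zeta)$, a quotient of two numbers with positive real part. Its principal logarithm is therefore analytic, with $|\operatorname{Im}\psi_l|<\pi$.

It follows that the $j$th Taylor coefficient of $\psi_l$ has modulus at most $2\pi(2/\pi)^j$ for $j\ge1$. This proves the first bound and gives $|\psi_l''(0)|<6$. Since $\psi_l''(0)=\Var(a\cdot I\mid l\in s)-\Var(a\cdot I)$, polarization gives \eqref{third}.
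\end{proof}

\begin{lemma}\label{l2}
Assume \textup{(A3)}. Let $H$ be an interval of length at most $h$, let $r\ge1$, and let $\xi$ be a random vector in $\R^d$. The $L^r$ norm of $\sup_{t\in H}|W(t)'\xi|$ is at most
\[
C(dh)^{-1/2}\sup_{|v|_2=1}\|v'\xi\|_{L^r},\qquad\text{and also at most}\qquad C\max_j\|\xi_j\|_{L^r}.
\]
If $\xi$ is centered Gaussian, $\E\|W'\xi\|$ is at most $C\sqrt{\log(1/h)}$ times either bound with $r=2$.
\end{lemma}

\begin{proof}
For $t_0\in H$, the supremum is at most $|W(t_0)'\xi|+\int_H|\dot W(t)'\xi|\,dt$. The vectors $W(t)$ and $h\dot W(t)$ have $O(dh)$ nonzero entries, each of size $O(1/(dh))$. Minkowski's inequality gives both bounds, with $C$ independent of $r$. For the last claim, cover $[0,T]$ by $O(1/h)$ intervals and take $r=2+\log(1/h)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p1}]
By (F2), with $x_k=0$ for the added units, we may assume that the size is fixed. We work in the span of the $x_k$. Let $m=\lceil n/2\rceil$. For $j\le m$ we have $n-j+1\ge m$, so
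\begin{equation}\label{nu}
\nu_j(l)\le2\pi_l/n,\qquad\sum_{j\le m}\nu_j(l)\le1 .
\end{equation}

\emph{A martingale for half of the sample.}
Put $\Theta=\sum_{j\le m}x_{K_j}$. Then $\E(\Theta\mid s)=(m/n)\sum_{k\in s}x_k$, and
\[
\E(\Theta\mid K_1,\dots,K_j)=\sum_{i\le j}x_{K_i}+\theta_j\sum_l\pi_{R_j}(l)x_l,
\]
where $\theta_j=(m-j)/(n-j)\in[0,1]$ for $j<m$ and $\theta_m=0$. Define the probability vector
\[
\nu_j'=\theta_jQ_{R_{j-1}}(K_j,\cdot)+(1-\theta_j)\nu_j .
\]
By \eqref{Q}, its conditional mean given $K_1,\dots,K_{j-1}$ is $\nu_j$. Hence $D_j=x_{K_j}-\sum_l\nu_j'(l)x_l$ has conditional mean zero. It differs from the $j$th increment of the martingale above by a predictable term, so it equals that increment. Thus $\Theta-\E\Theta=\sum_{j\le m}D_j$.

\emph{Introducing signs.}
Given $K$, draw independent pairs $(e_j,L_j)$, $j\le m$, as follows. With probability $1/2$, let $(e_j,L_j)=(1,K_j)$. Otherwise let $e_j=-1$ and draw $L_j$ from $\nu_j'$. Then $\E(e_jx_{L_j}\mid K)=D_j/2$.

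The probability $a_j(l)=\PP(L_j=l\mid K)=\{1_{\{K_j=l\}}+\nu_j'(l)\}/2$ depends only on $K_1,\dots,K_j$. The sum $\sum_jQ_{R_{j-1}}(K_j,l)$ telescopes and is at most $\pi_l\le1$. Together with \eqref{nu}, this gives $\sum_{j\le m}a_j(l)\le3/2$.

\emph{Removing repetitions.}
Let $f_j(l)=1-\frac14\sum_{i<j}a_i(l)\ge1/2$. Go through the steps $j=1,\dots,m$ in order. If the unit $L_j$ has already been retained, discard step $j$. Otherwise retain it with probability $1/\{4f_j(L_j)\}\le1/2$, using fresh randomness.

By induction on $j$, given $K$, unit $l$ is still unused before step $j$ with probability $f_j(l)$, and it is retained at step $j$ with probability $a_j(l)/4$. The same computation shows that $Y=\sum_{j\text{ retained}}e_jx_{L_j}$ satisfies $\E(Y\mid K)=(\Theta-\E\Theta)/8$. Therefore
\begin{equation}\label{Y}
\sum_k(I_k-\pi_k)x_k=\frac{8n}m\,\E(Y\mid s).
\end{equation}

Now condition only on $K_1,\dots,K_{j-1}$ and the auxiliary draws of the first $j-1$ steps. These draws involve no later $K_i$, so $K_j$ still has law $\nu_j$. Hence $e_j$ is a uniform sign independent of $L_j$, and $L_j$ has law $\nu_j$. The retention probability is a predictable function of $L_j$. By \eqref{nu}, step $j$ therefore retains an unused unit $l$ with probability at most $\pi_l/n$, and attaches a uniform sign to it.

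\emph{Comparison with independent draws.}
Let $H_i$ be the set of distinct values among $i$ independent draws from $(\pi_k/n)_k$. For $A\subset U$, put
\[
u_i(y,A)=\E\varphi\Big(y+\sum_{k\in A\cap H_i}\eta_kx_k\Big).
\]
Conditioning on the first draw gives
\[
u_i(y,A)=u_{i-1}(y,A)+\sum_{k\in A}\frac{\pi_k}n\Big\{\tfrac12\sum_\pm u_{i-1}(y\pm x_k,A\setminus\{k\})-u_{i-1}(y,A)\Big\}.
\]
Each term in braces is nonnegative by Jensen's inequality. Let $Y_j$ be the partial sum of $Y$ and $A_j$ the set of unused units after step $j$. The previous paragraph shows that $u_{m-j}(Y_j,A_j)$ is a supermartingale. Hence $\E\varphi(Y)\le u_m(0,U)$.

All the sums considered are centered, so we may subtract an affine function and assume $\varphi\ge\varphi(0)=0$. Let $P$ be an independent Poisson variable with mean $n$, so that $\PP(P\ge m)\ge1/2$. The set $H_P$ contains the units independently, with probabilities $1-e^{-\pi_k}\le\pi_k$. By Jensen's inequality, adding independently signed terms can only increase the expectation of $\varphi$. Thus
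\[
\E\varphi(Y)\le2\,\E u_P(0,U)\le2\,\E\varphi\Big(\sum_k\eta_kJ_k^\pi x_k\Big)\le\E\varphi\Big(2\sum_k\eta_kJ_k^\pi x_k\Big).
\]
This holds for every convex $\varphi$. We conclude by \eqref{Y}, Jensen's inequality and $8n/m\le16$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
We treat the terms of \eqref{dec} in turn, using $w_k\le C$ and $\|\tilde X_k\|\le C\|X_k\|$.

\emph{Error term.}
This step uses no property of the design except $w_k\le C$. By Markov's inequality, it suffices to work conditionally on a sample with $|s|\le Mn$, for fixed $M$. Let $\|\cdot\|_H$ be the supremum over an interval $H$ of length at most $h$. Lemma \ref{l2} gives
\[
\E\|E_N\|_H^2\le C/(dh),\qquad\E\|\tilde\eps_k\|_H^q\le C(dh)^{-q/2}.
\]
For independent centered elements $\xi_k$ of a separable Banach space and $q>2$, Theorem 3.1 of \cite{EL} implies
\[
\PP\Big(\Big\|\sum\xi_k\Big\|\ge2\,\E\Big\|\sum\xi_k\Big\|+x\Big)
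\le\exp\Big(-\frac{x^2}{3\E\|\sum\xi_k\|^2}\Big)+\frac{C_q}{x^q}\sum\E\|\xi_k\|^q .
\]
Apply this on each of $O(1/h)$ intervals, or use Chebyshev's inequality if $q=2$. For fixed $x>0$ and large $N$, we obtain
\[
\PP(\|E_N\|>2x\mid s)\le Ch^{-1}e^{-cx^2dh}+Cx^{-q}\rho_N^q\to0 .
\]
Also, $E_N$ is uncorrelated with $S_N$ and $\Var E_N(t)\le C/(dh)$. Hence the covariance of $S_N$ tends to $\gamma$.

\emph{Finite-dimensional convergence.}
A fixed linear combination of values of $S_N$ has the form $n^{-1/2}\sum_k(I_k-\pi_k)a_k$, with $|a_k|\le Cw_k\|X_k\|$. Let $B=n^{1/7}$. By \eqref{var} and (A2), the terms with $|a_k|>B$ contribute a variance tending to zero, so we may assume $\|a\|\le B$.

Use (F2), with $a_k=0$ for the added units, and let $\mathcal K(u)=\log\E e^{ua\cdot I/B}$. Lemma \ref{l1} gives
\[
|\mathcal K'(u)|=\Big|\sum_k(a_k/B)e^{\psi_k(u)}\Big|\le Cn\qquad(|u|\le1).
\]
By Cauchy's estimate, $|\mathcal K'''|\le Cn$ for $|u|\le1/2$. Take $u=ixB/\sqrt n$. The logarithm of the characteristic function of our linear combination at $x$ is $-x^2v_N/2+O(B^3/\sqrt n)$, where $v_N$ is its variance. Since $v_N$ converges and $B^3/\sqrt n\to0$, the finite-dimensional distributions of $S_N$ converge to those of $G$.

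\emph{Tightness.}
Let $\omega(f,\delta)$ be the modulus of continuity, which is a seminorm in $f$. Choose a constant $\bar w\ge\max(1,\max_kw_k)$. For an even convex function $\psi$ with $\psi(0)=0$,
\[
\pi_k\psi(w_k)\le(\pi_kw_k/\bar w)\psi(\bar w)\le(n/N)\psi(\bar w).
\]
We may therefore replace the multipliers $\eta_kJ_k^\pi w_k$ by $\bar w\eta_kJ_k$, one at a time, in the upper bound of Proposition \ref{p1}. This gives
\[
\E\omega(S_N,\delta)\le32\bar w\,\E\omega(S_N^*,\delta).
\]
By (A2), $n^{-1/2}\E\max_kJ_k\|X_k\|\to0$. The Hoffmann-J{\o}rgensen inequality \cite[Proposition 6.8]{LT} bounds $\E\omega(S_N^*,\delta)$ by a constant times the sum of this quantity and a fixed quantile of $\omega(S_N^*,\delta)$. Tightness of $(S_N^*)$ thus gives $\lim_{\delta\to0}\limsup_N\E\omega(S_N,\delta)=0$, and $Z_N\leadsto G$ follows.

\emph{Converse.}
If $Z_N$ converges under Bernoulli sampling, then $(S_N)$ is tight, and so is the difference of two independent copies. This difference has the form of $S_N^*$, with selection probability $2(n/N)(1-n/N)\ge n/N$. Deleting terms from a sum of independent symmetric elements at most doubles the tail probability of any seminorm. Hence $(S_N^*)$ is tight.
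\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c1}]
Let $F$ take values in a normed space and be $\beta$-H\"older with constant $L$. By (A3), its smoothed version $\tilde F$ is within $CLh^\beta$ of $F$. It is also $\beta$-H\"older with constant $CL$. For $|t-t'|\ge h$ this follows from the preceding bound. For $|t-t'|<h$, use
\[
\tilde F(t)-\tilde F(t')=\sum_j\{W_j(t)-W_j(t')\}\{F(t_j)-F(t)\}.
\]
Thus $\|b_N\|\le C\sqrt nh^\beta\to0$, and the $\tilde X_k$ inherit \eqref{H1} or \eqref{H2}.

In case (i), given $(J_k)$, the process $S_N^*$ is sub-Gaussian for the metric $C(n^{-1}\sum_kJ_kL_k^2)^{1/2}|t-t'|^\beta$. The random factor has bounded second moment, so Dudley's entropy bound gives tightness. In cases (ii) and (iii), the increments of $S_N^*$ and of $S_N$, respectively, have second moment at most $C|t-t'|^{2\beta}$. Kolmogorov's criterion gives tightness. In case (iii) we conclude with the bound on $E_N$ obtained above.
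\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p2}]
\emph{A Lipschitz property.}
For admissible $R$ and $a\in\R^N$, define
\[
D_R^a(k)=\E_{R\cup\{k\}}(a\cdot I)-\E_R(a\cdot I)=a_k-\sum_lQ_R(k,l)a_l
\]
if $\pi_R(k)>0$, and $D_R^a(k)=0$ otherwise. Then $\|D_R^a\|\le2\|a\|$ and $\pi_R(k)D_R^a(k)=\Cov_R(a\cdot I,I_k)$. Let
\[
F_R(a,b)=\sum_k\pi_R(k)D_R^a(k)D_R^b(k).
\]
If $R'$ is admissible and is obtained by adding one unit to $R$, then
\begin{align*}
F_{R'}(a,b)-F_R(a,b)={}&(\Cov_{R'}-\Cov_R)(a\cdot I,\,D_{R'}^b\cdot I)+(\Cov_{R'}-\Cov_R)(D_R^a\cdot I,\,b\cdot I)\\
&+\sum_k\{\pi_R(k)-\pi_{R'}(k)\}D_R^a(k)D_{R'}^b(k),
\end{align*}
as one checks by expanding the covariances. By \eqref{third}, applied under $\PP_R$, and by \eqref{Q}, this is at most $52\|a\|\|b\|$ in absolute value. Subsets of admissible sets are admissible. Passing through $R\cap R'$, we therefore get, for any admissible $R$ and $R'$,
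\begin{equation}\label{lip}
|F_{R'}(a,b)-F_R(a,b)|\le52\|a\|\|b\|\,|R\triangle R'|.
\end{equation}

\emph{Concentration of the conditional covariances.}
Let $\mathcal F_j$ be generated by $(K_i,y_{K_i})_{i\le j}$, and let $a^{(i)}\in\R^N$ list the $i$th coordinates of the vectors $\E y_k$. The Doob martingale of $\sum_{k\in s}y_k$ has increments
\[
\xi_j=\big(D_{R_{j-1}}^{a^{(i)}}(K_j)\big)_{i\le p}+y_{K_j}-(\E y_k)|_{k=K_j},\qquad\|\xi_j\|\le4B .
\]
Their conditional covariance matrices $V_j=\E(\xi_j\xi_j'\mid\mathcal F_{j-1})$ satisfy
\[
(n-j+1)V_j=\big(F_{R_{j-1}}(a^{(i)},a^{(i')})\big)_{i,i'}+\sum_k\pi_{R_{j-1}}(k)\Cov(y_k).
\]
By \eqref{lip} and \eqref{Q}, each entry on the right is a $53B^2$-Lipschitz function of $R_{j-1}$. Apply (F4) to $R_{j-1}$ and take the maximum over the $p^2$ entries. This gives $\E\|V_j-\E V_j\|\le CB^2\sqrt{n\ell}/(n-j+1)$, and hence
\begin{equation}\label{qv}
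\frac1n\sum_j\E\|V_j-\E V_j\|\le CB^2\ell^{3/2}n^{-1/2}.
\end{equation}

\emph{Replacement.}
The smooth maximum of \cite[Appendix A]{CCK13} provides a function $f$ with
\begin{equation}\label{f}
1_{\{\max_iv_i\le x\}}\le f(v)\le1_{\{\max_iv_i\le x+\delta\}},\qquad
\sum_{i_1,\dots,i_r}|\partial_{i_1}\cdots\partial_{i_r}f|\le\frac{C\ell^{r-1}}{\delta^r}\quad(r=2,3).
\end{equation}
Let $\zeta_j\sim N(0,\E V_j)$ be independent of each other and of everything else. Then $n^{-1/2}\sum_j\zeta_j$ has the law of $G(y)$, and $\E\|\zeta_j\|^3\le CB^3\ell^{3/2}$.

Replace $\xi_j$ by $\zeta_j$ for $j=n,\dots,1$, expanding $f$ around $n^{-1/2}(\sum_{i<j}\xi_i+\sum_{i>j}\zeta_i)$. The first order terms have mean zero. By \eqref{qv}, the second order terms contribute at most $CB^2\ell^{5/2}/(\delta^2\sqrt n)$ in total. The remainders contribute at most $CB^3\ell^{7/2}/(\delta^3\sqrt n)$. Since $\delta\le B$, both inequalities follow from \eqref{f}.
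\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
\emph{Discretization.}
Both $Z_N-b_N$ and $G_N$ have the form $W(\cdot)'\xi$, where the coordinates of $\xi$ have bounded variance by \eqref{var}. Also $|W(t)-W(t')|_2\le Cd|t-t'|$. Replace $\mathcal L_N$ by a subset that is an $(nd)^{-2}$-net in the parameters $(\alpha_i,u_i)$. This changes both suprema by $O(n^{-2})$ in $L^2$. The net can be chosen with $p\le C(nd)^{4m}$ elements, so $\ell=\log(np)=n^{o(1)}$.

Let $z_k\in\R^p$ have coordinates $w_kL(\widehat X_k)$, for $L$ in the net. We must compare $\max_iS_i(z)$ with $\max_iG_i(z)$. We may assume $\tau\le1/2-1/q$. By (A4), (A5) and Lemma \ref{l2},
\begin{equation}\label{mom}
\max_i\frac1n\sum_k\pi_k\E|z_{ki}|^q\le C,\qquad
\sum_k\pi_k\E\|z_k\|^q\le Cn\{1+h^{-1}(dh)^{-q/2}\}\le Cn^{q/2-q\tau}.
\end{equation}

\emph{Truncation.}
Let $B=n^{1/12}$ and $A=n^{(1-\tau)/2}$. Write $z=z^0+z^1$ with $z^0_{ki}=z_{ki}1_{\{|z_{ki}|\le B\}}$, and put $z_k^2=z_k^11_{\{\|z_k\|\le A\}}$; here superscripts are labels. By \eqref{mom},
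\begin{equation}\label{small}
\max_in^{-1}\sum_k\pi_k\E|z^1_{ki}|^2\le CB^{2-q}.
\end{equation}
Again by \eqref{mom}, outside an event of probability $O(n^{-q\tau/2})$ we have $z^1_k=z^2_k$ for all $k\in s$. Moreover,
\[
n^{-1/2}\sum_k\pi_k\E\|z^1_k-z^2_k\|\le Cn^{-1/2}A^{1-q}n^{q/2-q\tau}=Cn^{-(q+1)\tau/2}.
\]
Apply \eqref{bern}, with $x=2\ell$, to the coordinates of $z^2$ and to their squares. With probability $1-O(1/n)$,
\[
\|S(z^2)\|\le C\big(B^{1-q/2}\sqrt\ell+A\ell/\sqrt n\big),\qquad
\max_i\frac1n\sum_{k\in s}|z^2_{ki}|^2\le C\big(B^{2-q}+A^2\ell/n\big).
\]
Consequently
\begin{equation}\label{neg}
\|S(z^1)\|\quad\text{and}\quad\max_i\frac1n\sum_{k\in s}|z^1_{ki}|^2\quad\text{are negligible.}
\end{equation}

Take $(G(z^0),G(z^1))$ jointly Gaussian with the covariance of $(S(z^0),S(z^1))$. Their sum has the law of $G(z)$, and $\|G(z^1)\|$ is negligible by \eqref{var} and \eqref{small}. Proposition \ref{p2}, applied to $z^0$ with $\delta=n^{-1/24}$, now gives the bound on the L\'evy distance.

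\emph{Weak convergence.}
Taking $\mathcal L_N$ to be a single functional compares the finite-dimensional distributions, by the Cram\'er--Wold device. Taking the functionals $f(u)-f(u')$ with $|u-u'|\le\delta$ compares the moduli of continuity. Weak convergence in $C([0,T])$ is characterized by these two ingredients.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Put $\widehat\Gamma(y)=(2n)^{-1}\sum_{k\ne l\in s}r_{kl}(y_k-y_l)(y_k-y_l)'$. Since the size is fixed,
\begin{equation}\label{EG}
\E\{\widehat\Gamma(y)\mid y\}=\frac1n\sum_{k,l}\Delta_{kl}y_ky_l',\qquad
\E\widehat\Gamma(y)=\Cov S(y)-\frac1n\sum_k\pi_k^2\Cov(y_k).
\end{equation}
This gives the formula for $\lambda_N$, and its bound follows from (A4).

We have $\widehat\gamma_N(t,t')=W(t)'\widehat VW(t')$, where $\widehat V$ is positive semidefinite and $\E\operatorname{tr}\widehat V\le Cd$. It therefore suffices to consider a grid of mesh $(nd)^{-2}$. With the notation of the previous proof, applied to point evaluations, we must show that $\|\widehat\Gamma(z)-\E\widehat\Gamma(z)\|$ is negligible.

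\emph{Row sums.}
By (A6), $0\le r_{kl}\le r$ for a constant $r\ge1$. Furthermore $\sum_{l\ne k}r_{kl}\pi_{kl}/\pi_k=1-\pi_k$. Applying \eqref{mgf} conditionally on $k\in s$ gives
\[
\E\Big\{\exp\Big(\sum_{l\in s\setminus\{k\}}r_{kl}/r\Big)\,\Big|\,k\in s\Big\}\le e^2 .
\]
Let $\Lambda=3r\log n$, and let $\mathcal G$ be the set of samples such that $\sum_{l\in s\setminus\{k\}}r_{kl}\le\Lambda$ for every $k\in s$. Then $\PP(s\notin\mathcal G)\le\sum_k\pi_ke^2n^{-3}=e^2n^{-2}$.

\emph{Bounded part.}
Given $z^0$, each entry of $n\widehat\Gamma(z^0)$ is a function of $s$ bounded by $CB^2n^2$, and it is $CB^2\Lambda$-Lipschitz on $\mathcal G$. Replacing it by its extension from $\mathcal G$ changes its mean by at most $CB^2$. By (F4), with probability $1-O(1/n)$,
\[
\|\widehat\Gamma(z^0)-\E\{\widehat\Gamma(z^0)\mid z^0\}\|\le CB^2\Lambda\sqrt{\ell/n}.
\]
By \eqref{EG}, changing one vector $z^0_k$ alters each entry of the conditional mean by at most $CB^2\pi_k/n$. Since $\sum_k(\pi_k/n)^2\le1/n$, the bounded differences inequality shows that the conditional mean is within $CB^2\sqrt{\ell/n}$ of $\E\widehat\Gamma(z^0)$, with probability $1-O(1/n)$. Both bounds decay polynomially.

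\emph{Remainder.}
On $\mathcal G$ we have $\widehat\Gamma(z^1)_{ii}\le2\Lambda n^{-1}\sum_{k\in s}|z^1_{ki}|^2$, which is negligible uniformly in $i$ by \eqref{neg}. By \eqref{EG}, \eqref{var} and \eqref{small}, we also have $\E\widehat\Gamma(z^1)_{ii}\le CB^{2-q}$ and $\E\widehat\Gamma(z^0)_{ii}\le C$. The Cauchy--Schwarz inequality then shows that $\|\widehat\Gamma(z)-\widehat\Gamma(z^0)\|$ and $\|\E\widehat\Gamma(z)-\E\widehat\Gamma(z^0)\|$ are negligible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
\emph{Size of $a_N$.}
We have $a_N\ge\sqrt{2/\pi}$. The second bound of Lemma \ref{l2} gives $a_N\le C\sqrt{\log(1/h)}=n^{o(1)}$. In cases (i) and (ii) of Corollary \ref{c1}, write $G_N$ as the sum of independent Gaussian processes with the covariances of $S_N$ and $E_N$. The first has increments of variance at most $C|t-t'|^{2\beta}$, so its expected supremum is bounded by Dudley's bound. That of the second tends to zero by Lemma \ref{l2}. Hence $a_N=O(1)$, and \eqref{bc} follows.

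\emph{Anti-concentration.}
Put $M(f)=\|f/\sigma_N\|$, and let $H_N$ be the distribution function of $M(G_N)$. By \cite[Corollary 2.1]{CCK14},
\[
\sup_x\PP(|M(G_N)-x|\le\delta)\le4\delta(1+a_N).
\]
Call a statistic \emph{calibrated} if its distribution function, conditional or not, is uniformly within $o_P(1)$ of $H_N$. A calibrated statistic is $O_P(a_N)$. By the last display, it remains calibrated after a perturbation of size $o_P(1/a_N)$, or after a change of law that is negligible in L\'evy distance.

\emph{The estimator.}
Theorem \ref{t2}, applied to the functionals $\pm f(t)/\sigma_N(t)$, shows that $M(Z_N-b_N)$ is calibrated. By \eqref{bc}, so is $M(Z_N)$. Theorem \ref{t3} and \eqref{bc} give $\|\sigma_N/\widehat\sigma_N-1\|=o_P(a_N^{-2})$. Hence $\|Z_N/\widehat\sigma_N\|$ is calibrated.

\emph{The simulated process.}
Write $G_N=G_N^\circ+G_N^\lambda$, with independent Gaussian terms of covariances $\E\widehat\gamma_N$ and $\lambda_N$. By Lemma \ref{l2} and \eqref{bc},
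\[
\E\|G_N^\lambda\|\le C\sqrt{n\log(1/h)/(Ndh)}=o(1/a_N),
\]
so $M(G_N^\circ)$ is calibrated.

Discretize $\widehat G_N$ and $G_N^\circ$ as before. If the covariance matrices of two centered Gaussian vectors differ entrywise by at most $\Delta$, Gaussian interpolation shows that their expectations of the function $f$ in \eqref{f} differ by at most $C\ell\Delta/\delta^2$. Take $\delta=\Delta^{1/3}$ and use Theorem \ref{t3}. The conditional law of $M(\widehat G_N)$ is then at negligible L\'evy distance from the law of $M(G_N^\circ)$. Thus $M(\widehat G_N)$, and also $\|\widehat G_N/\widehat\sigma_N\|$, is conditionally calibrated.

Since $H_N$ is continuous, for every small $\delta>0$ the value $\widehat c$ lies between the quantiles of $H_N$ of orders $1-\alpha\pm\delta$, with probability tending to one. The coverage probability is therefore within $\delta+o(1)$ of $1-\alpha$.
\end{proof}

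\begin{proof}[\bf Proof of Proposition \ref{p3}]
(i) Here $w_k=1$, and $(S_N)$ is tight by the proof of Theorem \ref{t1}. It suffices to show that $(E_N)$ is not tight. Choose equally spaced points $u_1,\dots,u_{2M}$, with $M\asymp1/h$, such that the weights $W(u_i)$ are supported on disjoint sets $B_i$ of $O(dh)$ indices. Since the weights sum to one, $|W(u_i)|_2^2\ge c/(dh)$.

For independent standard normal errors, the $E_N(u_i)$ are independent Gaussian variables with these variances. With probability tending to one,
\[
\max_i|E_N(u_{2i})-E_N(u_{2i-1})|\ge c\sqrt{\log(1/h)/(dh)} .
\]
As the spacing tends to zero, this settles the first case.

For the second case, let $\eps_k=0$ with probability $1-1/n$. Otherwise let $\eps_k=\pm A1_{B_{2i}}$, where the sign and the index $i\le M$ are uniform and $A=(nM)^{1/q}(dh)^{-1/2}$. Then (A4) holds, because
\[
\E|v'\eps_k|^q\le\frac{CA^q(dh)^{q/2}}{nM}\sum_i\Big(\sum_{j\in B_{2i}}v_j^2\Big)^{q/2}\le C|v|_2^q .
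\]
With probability tending to $1/e$, exactly one sampled unit has a nonzero error. In that event $|E_N(u_{2i})-E_N(u_{2i-1})|=A/\sqrt n\asymp\rho_N$ for some $i$.

(ii) Let $T=1$, let $M\equiv3\pmod4$ be prime, and let $\chi$ be the quadratic character modulo $M$. Take two strata of size $M$ and sample them independently. In the first stratum, identified with $\mathbb Z/M\mathbb Z$, select the set of nonzero squares translated by a uniform $\xi\in\{0,\dots,M-1\}$. In the second, use SRSWOR of size $(M-1)/2$. Then $N=2M$, $n=M-1$ and $w_k=1$.

The nonzero squares form the Paley difference set, so the inclusion probabilities of the first two orders are those of stratified SRSWOR. Weil's bound \cite[Theorem 5.41]{LN} shows that all inclusion probabilities of order $r\le4$ equal $2^{-r}+O(M^{-1/2})$. Hence assumptions (A1) and (A6) of \cite{CDJ} hold.

In the second stratum let $X_k\equiv(-1)^k$. In the first, with $\phi(x)=(1-|2x-1|)_+$, let
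\[
X_k(t)=M^{-1/2}\sum_{j=0}^{M-1}\chi(k-j)\,\phi(Mt-j).
\]
The increments are at most $2\min(M^{-1/2},M^{1/2}|t-t'|)\le2|t-t'|^{1/2}$. Smoothing therefore changes $Z_N$ uniformly by $O(\sqrt{nh})=o(1)$.

The curves of the first stratum sum to zero. The sum of $\chi(k-j)$ over its sampled units equals $(M-1)/2$ if $j=\xi$, and $\{-1-\chi(\xi-j)\}/2$ otherwise. Thus, uniformly in $t$ and in the sample,
\[
Z_N(t)=\zeta_N+\tfrac12\phi(Mt-\xi)+o(1).
\]
Here $\zeta_N$ comes from the second stratum and converges in law and in variance to $N(0,1/4)$. At any fixed $t$, the second term is nonzero with probability at most $1/M$. The covariance and the finite-dimensional distributions therefore converge to those of a constant Gaussian process, which also verifies the CLT assumption of \cite{CDJ}. However, $\omega(Z_N,1/M)\ge1/2-o(1)$ for every sample, so $(Z_N)$ is not tight.
\end{proof}

\end{document}
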